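# Exact Griffiths exponent of the variable threshold model on an infinite-dimensional network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the variable threshold model with inhibitory links on a human connectome show power-law avalanches over a range of control parameters. I prove that this model has a true Griffiths phase, and that the phase requires neither a finite graph dimension nor fragmentation. For a class of networks of unrestricted dimension, the survival probability of a single sample lies between two power laws. On an infinite-dimensional small-world network, at deactivation probability one, the survival exponent is exactly $\delta=2\ln[1/(1-q)]/a(\lambda)$. Here $q$ is the fraction of inhibitory links, $\lambda$ is the activation probability, and $a(\lambda)$ is the rate at which the lifetime of directed percolation in a strip grows with the width. The same network has an active phase at larger $\lambda$. Avalanche sizes and durations share one exponent, $\tau=\tau_t=1+\delta$.

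## I. Introduction

The broad distributions of neuronal avalanches [1] are often read as a sign that the cortex works near a critical point. Quenched heterogeneity offers an explanation that needs no fine tuning. A rare region (RR) is exponentially improbable in its size, but stays active for an exponentially long time. The result is a Griffiths phase (GP), in which power laws (PL) appear with an exponent equal to the ratio of the two rates [2–4].

This argument treats RRs as independent. That is safe if the network falls into finite pieces. It is doubtful on a connected network of high dimension, where one long-lived region can ignite many others. Muñoz et al. [5] found a GP of the contact process on random graphs below the percolation threshold. They conjectured that GPs are typically absent when the topological dimension $D$ is infinite.

Ódor [6] simulated a threshold model with normalized input weights on a connectome of 836733 nodes and found non-universal PLs in a single network. He proposed that inhibitory links allow strong RR effects without fragmentation, and hence also at high $D$. Later simulations confirmed the robustness of these effects [7,8]. GPs were also reported in hierarchical modular networks [9,10] and, for an epidemic model, in loosely coupled modules with $D=\infty$ [11]. A recently found disorder-free mechanism of slow decay in threshold models is suppressed on random regular graphs [12].

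All of this evidence is numerical or phenomenological. The rigorous results I know of concern monotone processes, such as the contact process in a random environment on lattices [13] and on random trees [14]. The threshold model is not monotone.

This work proves the scenario of Ref. [6] for explicit classes of networks. Theorems 1 and 2 give upper and lower PL bounds in a single sample, whatever the dimension. Theorem 3 gives the exact exponent and an active phase on a small-world network with $D=\infty$. At the values $K=0.25$, $q=0.3$, both used in Ref. [6], and for large fan-in, the GP of this network extends from the directed percolation threshold $\lambda_{\rm DP}\simeq0.705$ to $\lambda=25/28\simeq0.893$. The connectome graph itself is not analyzed here.

## II. Models and methods

The link $j\to i$ has weight $w_{ij}\ge0$, with $\sum_jw_{ij}=1$. Each directed link independently receives a quenched sign $\sigma_{ij}$. It is $-1$ with probability $q$ and $+1$ with probability $p=1-q$. Node $i$ has a state $x_i\in\{0,1\}$ and receives the input

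$$h_i(t)=\sum_j\sigma_{ij}w_{ij}x_j(t).\tag{1}$$

Updates are synchronous, as in Refs. [6,8]. At each time every node tosses two independent coins. The *activation coin* is up with probability $\lambda$, and the *holding coin* with probability $1-\nu$.

- An inactive node with $h_i(t-1)>K$ becomes active at $t$ if its activation coin is up.
- An active node is *held*, i.e. remains active, if its holding coin is up. Otherwise it becomes inactive.

Throughout, $0<K<1$, $0<\lambda<1$, $0<\nu\le1$ and $\varepsilon=1-\lambda$.

Convergent connections are represented by *gates*. A gate is a compound link

$$\text{source}\to e\to\{M\text{ layer nodes}\}\to o\to\text{target}.$$

The entry $e$ and each layer node have one input, of weight 1. The exit $o$ has $M$ inputs of weight $1/M$. No other links touch a gate, and its nodes and signs obey the rules above. The $N$ nodes outside gates are called *ordinary*. Sources and targets are ordinary, and a node is the source of at most one gate. A network may have no gates at all.

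If $e$ is active and the layer is empty at time $t-1$, then $h_o(t)$ equals

$$Y(t)=\frac1M\sum_{k}\mathbf 1[\sigma_{ke}=1]\,\sigma_{ok}\,\mathbf 1[\text{activation coin of }k\text{ is up at }t].\tag{2}$$

The summands are independent, lie in $[-1,1]$ and have mean $\lambda p(1-2q)$. For $q<1/2$ and large $M$, the exit therefore switches from silent to responsive at

$$\lambda^*=\frac{K}{p(1-2q)}.\tag{3}$$

Gating by the balance of excitation and inhibition is a familiar idea in neuroscience [15].

Among the links between ordinary nodes, one may declare *silent* any set whose total weight into each node is at most $K$. The others are *carrying*. Silent links cannot activate a node by themselves, and they may form any graph. Let $\mathcal C(v)$ be the set of ordinary nodes reachable from $v$ along excitatory carrying links, without using gates. The first hypothesis is

**(H1)** $\ \mathbb E\,e^{c|\mathcal C(v)|}\le B$ for all $v$, with constants $c>0$ and $B$.

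A *tract* is a path of ordinary nodes with three properties. Consecutive nodes are linked in both directions with weights above $K$. No other links join its nodes. Each node has at most $\Delta$ outgoing links that are carrying or enter a gate. The second hypothesis is

**(H2)** Disjoint tracts, each of at least $\ln^2N$ nodes, cover a fraction $f>0$ of the ordinary nodes.

An avalanche starts from one uniformly chosen ordinary node. Its duration $T$ is the first time with no activity, and its size is $S=\sum_{i,t}x_i(t)$. I write $P(t)={\rm Prob}(T>t)$, and $N_a(t)$ for the mean number of active nodes. The exponents are defined by

$$P(t)=t^{-\delta+o(1)},\quad \tau_t=1+\delta,\quad {\rm Prob}(S>s)=s^{1-\tau+o(1)},\quad N_a(t)=t^{\eta+o(1)}.$$

Signs are averaged over unless a single sample is specified. Constants denoted by $C$ never depend on $N$ or $t$.

## III. Analytical results

I begin with the homogeneous reference system, an isolated excitatory tract of $n$ nodes. At $\nu=1$ its avalanches are directed site percolation. The sites $(i,t)$ with $i+t$ even are open with probability $\lambda$, and an open path steps from $(i,t)$ to an open site $(i\pm1,t+1)$. Let $Q_n(t)$ be the probability that no open path in columns $1,\dots,n$ joins time 0 to time $t$. Define the median lifetime $t_n=\min\{t:Q_n(t)\ge1/2\}$.

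By planar duality [16], there is no such path exactly when a *contour* exists. A contour is a self-avoiding path of diagonal steps on the points $(x,y)$ with $x+y$ odd, $1\le x\le n$ and $0\le y\le t$, running from column 1 to column $n$. Each step crosses one bond. A step to the right is allowed only if the later site of that bond is closed.

A contour of $\ell$ steps makes $(\ell+n-1)/2$ steps to the right, and one closed site serves at most two of them. There are at most $(t+1)3^\ell$ candidate contours. Suppose that any $r$ given sites are all closed with probability at most $\varphi^r$, where $\varphi<1/81$. Summing over $\ell\ge n-1$ gives

$$Q_n(t)\le\frac{(t+1)(3\sqrt\varphi)^{\,n-1}}{1-3\varphi^{1/4}}.\tag{4}$$

The next lemma is the analogue of a known result for the contact process [17].

**Lemma 1.** *The limit $a(\lambda)=\lim_n n^{-1}\ln t_n$ exists. It vanishes for $\lambda<\lambda_{\rm DP}$, and it is positive and strictly increasing for $\lambda>\lambda_{\rm DP}$. Moreover $a\le\frac12\ln(1/\varepsilon)$, and $a\ge\frac12\ln[1/(9\varepsilon)]$ when $\varepsilon<1/81$.*

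*Proof.* Take $n$ odd. With probability at least $1/(2t_n+2)$, a given point of column 1 starts a contour that stays within vertical distance $t_n$ of it. If this contour ends at $(n,y)$, closing the site $(n+1,y)$ extends it to $(n+2,y)$. There the construction can be repeated with fresh sites. For fixed $n$ and large $L$ this gives

$$Q_L(L^2)\ge\left[\varepsilon/(2t_n+2)\right]^{\lceil L/(n+1)\rceil}.$$

Successive independent time windows give $t_L\le(L^2+1)\lceil1/Q_L(L^2)\rceil$. As $t_n$ is nondecreasing, the two inequalities show that $n^{-1}\ln t_n$ and $-L^{-1}\ln Q_L(L^2)$ converge to the same limit. Closing one row of sites gives the upper bound on $a$, and Eq. (4) gives the lower bound.

Taggi [18] proved that on a periodic ring, started fully active, the mean lifetime is logarithmic in the size for $\lambda<\lambda_{\rm DP}$ and exponential for $\lambda>\lambda_{\rm DP}$. The first statement gives $a=0$, since a strip embeds in a ring. For the second, note that some pair of endpoints is joined by a contour with probability at least $1/[2(t_n+1)^2]$. Such a contour, its mirror image and two closed sites encircle a ring of $2n+2$ columns. The mean lifetime of that ring is thus at most $Ct_n^5$, and so $a>0$.

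Finally, for an event that depends on finitely many sites and is favored by closing them, $\ln{\rm Prob}/\ln\varepsilon$ is nonincreasing in $\varepsilon$ ([19], Theorem 2.38). Applied to $Q_L(L^2)$, this shows that $a(\lambda)/\ln(1/\varepsilon)$ is nondecreasing in $\lambda$. ∎

### A. Upper bound in any dimension

If there are gates, put

$$d=K-\lambda p(1-2q),\qquad \chi=e^{-Md^2/2}+(M+2)(1-\nu),$$

and assume $d>0$ and $\chi\le1/2$. If there are none, put $\chi=M=0$.

**Theorem 1.** *Assume (H1), and let $\theta\in(0,1]$ satisfy*

$$(\varepsilon\nu)^{-4\theta}\left[1+B\,(64\chi/\varepsilon^4)^\theta\right]<e^c.\tag{5}$$

*Then:*

1. *$P(t)\le Ct^{-\theta}$. With probability at least $1-\alpha$, a single sample satisfies $P(t)\le(C/\alpha)t^{-\theta}$ for all $t$.*
2. *The largest number of simultaneously active nodes has an exponential tail.*
3. *The mean number of ordinary nodes that are ever active is at most $C$.*

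The proof bounds the avalanche by an equilibrium growth process with explicit weights. Suppressing recoveries in order to use a stationary measure goes back to work on trees [14,20], and fractional moments come from localization theory [21]. The construction below allows loops, inhibition and synchronous updates.

*Step 1: units and marks.* A *unit* is an ordinary node or a gate. Each unit has a *mark* at each time.

- The mark of an ordinary node is up if either of its coins is up. This has probability $\pi_v=1-\varepsilon\nu\ge\lambda$.
- The mark of a gate $g$ is up at $t$ if one of its $M+2$ holding coins is up at $t$. It is also up if $Y(t)>K$ and the activation coin of $e$ was up at $t-1$.

Given the signs, all marks are independent. The probability $\pi_g$ of a gate mark depends only on the signs inside $g$. Hoeffding's inequality for Eq. (2), and $\nu^{M+2}\ge1/2$, give

$$\mathbb E\,\pi_g\le\chi,\qquad 1-\pi_g\ge\varepsilon\nu^{M+2}\ge\varepsilon/2.\tag{6}$$

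Every unit is its own *parent*. In addition, $j$ is a parent of $i$ if $j\to i$ is excitatory and carrying, a source is a parent of its gate, and a gate is a parent of its target.

An ordinary node *fires* when it is active. A gate fires at $t$ if its mark is up and one of its parents fired at $t-1$, $t-2$ or $t-3$. The following hold by induction on $t$.

- (i) If $e$ is active at $t$, the source was active at $t-1$ or the gate fires at $t$.
- (ii) If a layer node is active at $t$, the source was active at $t-2$ or the gate fires at $t-1$ or $t$.
- (iii) If $o$ is active at $t$, the gate fires at $t-2$, $t-1$ or $t$.

Indeed, if a node of the gate is held at $t$, the mark is up, and (i)–(iii) at time $t-1$ show that the gate fires at $t$. For newly activated nodes, (i) is immediate and (ii) follows from (i).

It remains to treat a newly activated $o$. Suppose the gate fired neither at $t-2$ nor at $t-1$, so that none of its nodes was held at these times. The layer was nonempty at $t-1$. Hence $e$ was newly activated at $t-2$, and the source was active at $t-3$. Since $e$ was inactive at $t-3$, the layer was empty at $t-2$. Thus $Y(t-1)=h_o(t-1)>K$, and the gate fired at $t-1$, a contradiction.

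We conclude:

**(F)** *A unit that fires at $t\ge1$ has its mark up, and one of its parents fired in the preceding three steps.*

*Step 2: an equilibrium process.* Fix the signs and the seed. A *token* is a pair $(v,j)$ of a unit and a residue $j$ mod 4. The token $(v',j')$ *supports* $(v,j)$ if $v'$ is a parent of $v$ and $j'\ne j$. A set $A$ of tokens is *rooted* if it is empty, or if it contains $({\rm seed},0)$ and every token of $A$ is reached from this one by a chain of supports inside $A$. Give a rooted set the weight

$$m(A)=\prod_{(v,j)\in A}\frac{\pi_v}{1-\pi_v}.$$

Start from $A_0=\{({\rm seed},0)\}$. At time $t\ge1$, visit the tokens $(v,t\bmod4)$ in a fixed order. If the current set is rooted both with and without the token, include the token exactly when the mark of $v$ is up. Otherwise change nothing. Each move is a heat-bath update, so $m$ is invariant.

If $v$ fires at $t$, then $(v,t\bmod4)$ belongs to $A_t,\dots,A_{t+3}$. This follows by induction from (F), because a supporting token is present throughout the sweep at time $t$. By (i)–(iii), the avalanche is therefore over when $A_t$ first becomes empty.

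The pair $(A_t,t\bmod4)$ is a finite Markov chain. By Kac's occupation formula, it visits a state $(A,j)$ on average at most $m(A)/m(\emptyset)=m(A)$ times between returns to $(\emptyset,0)$. From $(\emptyset,0)$ it reaches $(A_0,0)$ in four steps with probability at least $\lambda$. Hence

$$\text{mean number of }t<T\text{ with }A_t=A\ \le\ C_0\,m(A),\qquad C_0=4/\lambda.\tag{7}$$

*Step 3: averaging over the signs.* For a set $\Gamma$ of gates, let $R(\Gamma)$ be the union of the clusters $\mathcal C$ of the seed and of the targets of $\Gamma$. Call $\Gamma$ *admissible* if its gates can be ordered so that each source lies in the set $R$ of the preceding gates.

The gates occurring in a rooted set $A$ form an admissible set $\Gamma(A)$, and the ordinary nodes of $A$ lie in $R(\Gamma(A))$. The total weight of the rooted sets with a given $\Gamma$ therefore obeys

$$W(\Gamma)\le(\varepsilon\nu)^{-4|R(\Gamma)|}\prod_{g\in\Gamma}\zeta_g,\qquad\zeta_g=(1-\pi_g)^{-4}-1.$$

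By Eq. (6), $\zeta_g\le64\pi_g/\varepsilon^4$. Jensen's inequality then gives $\mathbb E\,\zeta_g^\theta\le\gamma:=(64\chi/\varepsilon^4)^\theta$. The $\zeta_g$ are independent of one another and of the clusters.

By Eq. (5) there is an $\omega>1$ such that $z=\omega(\varepsilon\nu)^{-4\theta}$ satisfies $z(1+B\gamma)\le e^c$. I claim that

$$\mathbb E\sum_{\Gamma}\omega^{|R(\Gamma)|}W(\Gamma)^\theta\le\mathbb E\sum_{\Gamma}z^{|R(\Gamma)|}\gamma^{|\Gamma|}\le B,\tag{8}$$

where the sums run over admissible sets.

To prove the last inequality, allow $k$ seeds and allow ordinary nodes to be deleted. I show by induction on the number of remaining nodes that the expectation is at most $B^k$. If no seed remains, it equals 1.

Otherwise reveal the cluster $\mathcal C$ of one seed. This exposes only signs of links leaving nodes of $\mathcal C$. Choose the subset $\Gamma_1\subseteq\Gamma$ of gates with sources in $\mathcal C$, out of at most $|\mathcal C|$ candidates. No excitatory carrying link leads out of $\mathcal C$. So the rest of $\Gamma$ is admissible in the network with $\mathcal C$ deleted, when the other seeds and the targets of $\Gamma_1$ are taken as seeds. The expectation is thus at most

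$$\mathbb E\Big[z^{|\mathcal C|}\sum_{\Gamma_1}\gamma^{|\Gamma_1|}B^{k-1+|\Gamma_1|}\Big]\le B^{k-1}\,\mathbb E\big[z(1+B\gamma)\big]^{|\mathcal C|}\le B^k.$$

*Step 4: conclusions.* For nonnegative numbers and $\theta\le1$, we have $\min(1,\sum u_i)\le\sum u_i^\theta$. For fixed signs and seed, Eq. (7) and Markov's inequality therefore give

$${\rm Prob}(T>t)\le C_0\,t^{-\theta}\sum_\Gamma W(\Gamma)^\theta.$$

By Eq. (8), the seed average of the last sum has mean at most $B$. This proves the averaged bound, and Markov's inequality gives the single-sample bound.

Let $R_{\max}$ be the maximum of $|R(\Gamma(A_t))|$ over $t<T$. Restricting the sum to $|R(\Gamma)|\ge k$ gives

$${\rm Prob}(R_{\max}\ge k)\le C_0B\,\omega^{-k}.\tag{9}$$

Every active node lies in $R$, or in a gate whose source lies in $R$. So at most $(M+3)R_{\max}$ nodes are active at once, which proves the second claim.

Finally, an ordinary node $v$ is ever active with probability at most $C_0\,\mathbb E\sum_{\Gamma:\,v\in R(\Gamma)}W(\Gamma)^\theta$. The sum over $v$ is at most $C_0B/\ln\omega$. ∎

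### B. Rare regions in a single sample

**Theorem 2.** *Assume (H2), $0<q<1$ and $u:=28(2-\lambda-\nu)\le6^{-8}$. Put*

$$\Theta=\frac{8\ln[1/(p^2q^\Delta)]}{\ln[1/(81u)]}.$$

*With probability tending to one as $N\to\infty$, a single sample satisfies $P(t)\ge t^{-\Theta}/(C\ln t)$ for all $2\le t\le N^{1/(2\Theta)}$.*

*Proof.* Call a piece of a tract a *trap* if its internal links are excitatory, while its other outgoing carrying links and its links into gates are inhibitory. A piece of $n$ nodes is a trap with probability at least $(p^2q^\Delta)^n$, independently for disjoint pieces. An avalanche started in a trap never activates a node outside it.

An *error* is an activation coin that is down or a holding coin that is up. Call an edge of the trap *discordant* if its two ends have different states. Without errors, a discordant edge stays discordant, since its ends exchange their states.

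Discordance also spreads. Let $(i-1,i)$ be discordant. Within one step there is a moment at which $x_i=0$. If neither $(i,i+1)$ nor $(i+1,i+2)$ is discordant at that moment, then $x_i=x_{i+1}=x_{i+2}=0$. In the next step $i$ is activated and $i+1$ is not. So one of these two edges is discordant within two steps.

Take $n=2L+1$ and divide the trap into $L$ blocks of two consecutive edges. A block is *alive* if it contains a discordant edge. By the last paragraph, applied at most twice, a live block makes a neighboring block alive after four error-free steps.

For $b+r$ even, declare the site $(b,r)$ open if the nodes of blocks $b-1$, $b$ and $b+1$ have no errors in steps $4r-3,\dots,4r$. These are at most seven nodes, so a site is closed with probability at most $u$. Sites are independent if they differ in $r$, or differ in $b$ by at least 4. Any set of sites therefore contains an independent subset of at least half its size, and Eq. (4) holds with $\varphi=\sqrt u$:

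$$Q_L(t)\le2(t+1)(81u)^{(L-1)/4}.$$

This is at most $1/2$ for some $n=8\ln t/\ln[1/(81u)]+O(1)$.

A seed in the middle of a block makes that block alive, and life propagates along open paths. By the union bound, the probabilities of surviving to time $t$, summed over the seeds in a trap, total at least $1/2$. Hence $P(t)$ is at least the number of traps divided by $2N$.

For $t\le N^{1/(2\Theta)}$ and large $N$, the tracts contain at least $fN/(2n)$ disjoint pieces. The expected number of traps is at least

$$\frac{Nt^{-\Theta}}{C\ln t}\ge\frac{\sqrt N}{C'\ln N}.$$

By Chernoff's bound, with probability tending to one the actual number exceeds half its mean for all $O(\ln N)$ relevant values of $n$. ∎

Theorems 1 and 2 confine $P(t)$ between two PLs over a time window that grows as a power of $N$. Without gates, Eq. (5) has a solution $\theta>0$ for every $(\lambda,\nu)$, while $\Theta\to0$ as $\lambda,\nu\to1$. The decay exponent therefore cannot be universal.

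### C. Avalanche sizes

Under the assumptions of Theorem 1, $T\le S\le(M+3)R_{\max}T$. By Eq. (9), for every $r>0$ there is a constant $C_r$ such that, for large $s$ and $t$,

$$P(s)\le{\rm Prob}(S>s)\le P\!\left(\frac{s}{C_r\ln s}\right)+s^{-r},\qquad P(t)\le N_a(t)\le C_rP(t)\ln t+t^{-r}.\tag{10}$$

Whenever $\delta$ exists, it follows that

$$\tau=\tau_t=1+\delta,\qquad\eta=-\delta.\tag{11}$$

This is consistent with the relation $\tau=(1+\eta+2\delta)/(1+\eta+\delta)$ used in Ref. [6], and it removes $\eta$ as an independent exponent.

### D. Inhibitory connections in a small world

Place $N$ ordinary nodes on a ring and choose a permutation $\Pi$. Add a gate from each node $i$ to $\Pi(i)$. Every ordinary node then has three inputs, each given weight $1/3$, and I take $K<1/3$.

A cluster $\mathcal C(v)$ is an arc whose two arms have geometric lengths. So for $q>0$, (H1) holds for every $c<\ln(1/p)$, and (H2) holds with $\Delta=3$. Given $\lambda<\lambda^*$, Eq. (5) is met by choosing first $\theta$ small, then $M$ large, and then $1-\nu$ small. If $\lambda^*$ is close enough to 1, Theorems 1 and 2 thus apply together, for every $\Pi$, on an open set of $(\lambda,\nu)$.

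Now let $\Pi$ be uniformly random. As $N\to\infty$, the neighborhood of a seed becomes a tree of infinite chains, in which every ordinary node has one incoming and one outgoing gate. Its volume grows exponentially with the radius, so $D=\infty$.

At fixed $t$, the single-sample $P(t)$ is a seed average of a bounded local quantity. The neighborhoods of two random seeds are asymptotically independent. So $P(t)$ converges in probability to its sign-averaged value on the tree, and the next theorem refers to this limit.

**Theorem 3.** *Let $K<1/3$ and $q<1/2$.*

*(a) Let $q>0$, $\nu=1$ and $\lambda_1<\min(\lambda^*,1)$. For all sufficiently large $M$ and all $\lambda\le\lambda_1$,*

$$\lim_{t\to\infty}\frac{-\ln P(t)}{\ln t}=\lim_{s\to\infty}\frac{-\ln{\rm Prob}(S>s)}{\ln s}=\delta(\lambda)=\frac{2\ln(1/p)}{a(\lambda)},\tag{12}$$

*where $\delta=\infty$ if $a=0$.*

*(b) Let $\lambda_2>\lambda^*$ satisfy $p^2\lambda_2^3(1+p\lambda_2)>1-p\lambda_2$. For all sufficiently large $M$, all $\lambda\ge\lambda_2$ and all $\nu$, we have $\inf_tP(t)>0$.*

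*Proof of (a).* Equation (5) holds uniformly in $\lambda\le\lambda_1$ for small $\theta$ and large $M$. The bounds of Sec. III A pass to the tree through finite truncations, since their proof did not use the normalization of the weights. By Eq. (10), it suffices to treat $P(t)$.

For the lower bound on $P(t)$, assume $a>0$. Consider an interval of $n$ chain nodes that contains the seed, has excitatory internal links, and has inhibitory outward links at its two ends. This has probability $q^2p^{2n-2}$, and the events for different intervals are disjoint.

On the tree, activity that leaves through a gate never returns. Inside the interval the avalanche is therefore exactly directed percolation. Summing over the position of the seed gives

$$P(t)\ge q^2p^{2n-2}[1-Q_n(t)].$$

By Lemma 1, $t_n>t$ for some $n=(1+o(1))\ln t/a$. Hence $P(t)\ge t^{-\delta-o(1)}$.

For the upper bound, call a maximal chain interval whose links are excitatory in both directions a *segment*. Since $\nu=1$, activity at time $t$ can be traced back to the seed along a path of active nodes and excitatory links. On the tree, this path never re-enters a segment it has left. Passing from one segment to the next takes at most four steps.

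Put $k=\lceil\ln^2t\rceil$. A rooted set that contains a token of a node also contains tokens of all units on the route to that node. So a path visiting $k$ segments forces $R_{\max}\ge k$. By Eq. (9), this has probability smaller than any power of $t$.

Otherwise the path stays in one segment for at least $t/k-4$ steps. It then spans one of the windows $[jH,(j+1)H]$, where $H=\lfloor t/(2k)\rfloor-2$ and $0\le j\le t/H$.

Let $v$ be the node at which the path enters this segment. The segment lies in the *branch* of $v$, the set of nodes whose route from the seed passes through $v$. Let $E_v$ be the event that $v$ is the seed, or that the ordinary node preceding $v$ on its route is ever active.

The branch is inactive until that preceding node has been activated. So $E_v$ is independent of the coins and the internal signs of the branch. Each ordinary node precedes at most three others, and the third claim of Theorem 1 gives $\sum_v{\rm Prob}(E_v)\le C$.

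A union bound over $v$, the window, the two sublattices and the at most $n$ intervals of length $n$ containing $v$ now yields

$$P(t)\le C\Big(\frac tH+1\Big)\sum_nn\,p^{2n-2}\,[1-Q_n(H-1)]+C\omega^{-k}.$$

Fix $a'>a$ and $0<\kappa<1$. For $n\le(1-\kappa)\ln H/a'$ and large $H$, Lemma 1 gives $t_n\le H^{1-\kappa}$. Independent time windows give

$$1-Q_n(H-1)\le2^{-\lfloor(H-1)/(t_n+1)\rfloor},$$

so these terms are smaller than any power of $t$. The remaining terms sum to at most $H^{-2(1-\kappa)\ln(1/p)/a'+o(1)}$. Since $H=t^{1-o(1)}$, letting $\kappa\to0$ and $a'\to a$ proves Eq. (12).

*Proof of (b).* Call a node *prompt* if it is active at the time equal to its distance from the seed. Just before that time, only its predecessors on the route can give it input. Promptness therefore passes along a chain link with probability $p\lambda$, and through a gate with probability $p^2\lambda^3\,{\rm Prob}(Y>K)$. These passages are independent.

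The prompt gate targets thus form a Galton–Watson process with mean offspring number

$$\frac{1+p\lambda}{1-p\lambda}\;p^2\lambda^3\,{\rm Prob}(Y>K).$$

By Hoeffding's inequality, the last factor tends to 1 as $M\to\infty$, uniformly in $\lambda\ge\lambda_2$. The mean then exceeds 1, and the process survives with positive probability. ∎

By Lemma 1, $\delta(\lambda)$ is finite and strictly decreasing above $\lambda_{\rm DP}$, and it obeys

$$\frac{4\ln(1/p)}{\ln(1/\varepsilon)}\le\delta\le\frac{4\ln(1/p)}{\ln[1/(9\varepsilon)]},\tag{13}$$

where the second inequality holds for $\varepsilon<1/81$.

For $K=0.25$ and $q=0.3$ we have $\lambda^*=25/28$. The limiting offspring number at this point is about $1.5$, so (b) applies to every $\lambda_2>\lambda^*$. It is also known that $\lambda_{\rm DP}\le3/4$ [22]. At $\nu=1$ and for $M\to\infty$, the phase diagram is therefore as follows.

| Range | Behavior of $P(t)$ |
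|---|---|
| $\lambda<\lambda_{\rm DP}$ | decays faster than any power |
| $\lambda_{\rm DP}<\lambda<25/28$ | $t^{-\delta(\lambda)+o(1)}$, Griffiths phase |
| $\lambda>25/28$ | positive limit, active phase |

Taking $K$ closer to $0.28$ moves $\lambda^*$ toward 1. By Eq. (13), the GP then contains arbitrarily small values of $\delta$, including values below $1/2$ such as those observed in Ref. [6].

## IV. Discussion and Conclusions

The variable threshold model has a GP that survives the thermodynamic limit on a network of infinite dimension. This network is not fragmented. Parts (a) and (b) of Theorem 3 concern the same links and signs, and survival in (b) requires an infinite excitatory path. The same samples show PLs at one $\lambda$ and sustained activity at a larger one.

Inhibition causes the phase. For $q=0$ and $K=0.25$, part (b) shows that the network is active for all $\lambda\ge2/3$ when $M$ is large. Negative weights act in two ways. They cut the tracts into regions of random length, and they reduce the mean input at convergent nodes from $\lambda$ to $\lambda p(1-2q)$. The second effect weakens the coupling between RRs without removing it. The form of Eq. (12) is the classical ratio of two rates [3–5]. What is new is the proof that this ratio is exact in a percolating, infinite-dimensional and non-monotone system.

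Two consequences can be tested. First, Eq. (11) requires equal size and duration exponents. The ranges $1.4<\tau_t<1.7$ and $1.5<\tau<2$ of Ref. [6] overlap, but the often quoted pair $\tau=3/2$, $\tau_t=2$ cannot be the asymptotic behavior of a GP of this kind. Second, when $\lambda^*<1$, Eq. (13) keeps $\delta$ bounded away from zero as $\lambda$ approaches $\lambda^*$ within the range of part (a). This contrasts with the vanishing of $\delta$ at an infinite-randomness critical point [4].

The results have limits. The networks are constructed, and (H1) and (H2) have not been checked on connectome data. The constants are far from optimal, so the proofs need very large $M$, and Theorem 2 needs $\lambda$ and $\nu$ very close to 1. The exact exponent is established only at $\nu=1$. At finite $M$, a window around $\lambda^*$ remains undecided. The conjecture of Ref. [5], which concerns the contact process on typical networks, is not settled here.
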